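# A short proof that the Vassiliev and Sinha spectral sequences agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriya proved that, over a field, the Vassiliev and Sinha spectral sequences for long knots in $\mathbb R^3$ have isomorphic $E_\infty$-pages. We give a short proof of a stronger statement: after reindexing, the two spectral sequences are isomorphic, differentials included, over any commutative ring and in any dimension $d\ge3$. They come from two filtrations of one space, and these filtrations differ by décalage.

## 1. Introduction

The cohomology of the space of long knots in $\mathbb R^d$ is approximated by two spectral sequences. Vassiliev's sequence ${}^VE$ comes from a resolution of the space of singular knots [V1, V2]. Sinha's sequence ${}^SE$ comes from a cosimplicial model for embedding calculus [S]. The following comparisons are known.

* Turchin [T] proved that ${}^VE_1\cong{}^SE_2$ after regrading.
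* For $d\ge4$ both sequences converge to the cohomology of the knot space. Lambrechts, Turchin and Volić [LTV] proved that both then collapse over $\mathbb Q$.
* For $d=3$, where no common abutment is available, Moriya [M, Theorem 1.1] proved that over a field ${}^VE_\infty^{-k,q}\cong{}^SE_\infty^{q-3k,2k}$ as abstract vector spaces. He deduced that ${}^VE$ degenerates at $E_1$ if and only if ${}^SE$ degenerates at $E_2$. See [Mt] for a recent application.

Moriya's proof is the only one I know. It builds a Thom space model and connects it to Vassiliev's resolution through seven intermediate spaces, controlled by explicit estimates. It does not identify the differentials. The equivalence of the spectral sequences themselves is recorded as a conjecture in [MS].

**Theorem.** *Let $d\ge3$, put $a=d-1$, and take coefficients in any commutative ring $\Bbbk$. For $r\ge1$ and $a(r-1)+2\le s\le ar+1$ there are isomorphisms*
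$${}^VE_r^{-k,\,q}\;\cong\;{}^SE_s^{\,q-dk,\;ak}.$$
*They are compatible with passage to later pages, and they carry $d_r$ to $d_{ar+1}$. All other groups and differentials of ${}^SE_s$, $s\ge2$, are zero. In particular:*

1. *${}^VE_\infty^{-k,q}\cong{}^SE_\infty^{q-dk,ak}$;*
2. *${}^VE$ degenerates at $E_1$ if and only if ${}^SE$ degenerates at $E_2$.*

Statements 1 and 2 for $d=3$ and $\Bbbk$ a field are Moriya's theorem. What is new is the proof, together with the extension to all pages, differentials and coefficient rings.

**The idea.** We use one space $Y$. A point of $Y$ consists of a finite set $T\subset\mathbb R$, a curve $f$, and weights on the singularities of $f$ that lie on $T$.

* Filter $Y$ by the complexity of the weighted singularities. The space of all choices of $T$ is acyclic, so we obtain ${}^VE$ (§3).
* Filter $Y$ by $|T|$. Only curves that are nonsingular on $T$ contribute, and Poincaré duality gives ${}^SE$ (§4).
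* Each piece of the double filtration has homology in a single degree. This forces the two spectral sequences to agree (§5).

**Credits.** The plan of adding marked points to the resolution, evaluating at them, dualizing, and comparing cardinality with complexity is Moriya's. No result of [M] or [T] is used. Reis and Weiss [RW] related discriminants to manifold calculus in another setting. The three elementary ingredients below are forms of the contractibility of the Ran space [BD, 3.4.1], Folkman's theorem [Fo], and Deligne's décalage [D, 1.3]. We prove each in the form needed.

## 2. The two spectral sequences

Write $\bar H_*$ for Borel–Moore homology. This is the homology of locally finite chains, or equivalently the reduced homology of the one-point compactification. We apply it only to locally compact semialgebraic sets. Their one-point compactifications can be triangulated compatibly with finitely many semialgebraic subsets [BCR, §§2.5, 9.2].

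A finite filtration by closed subsets gives a spectral sequence, natural for filtered proper maps and for restriction to open subsets. We write its terms as $E^r_{k,i}$, where $k$ is the filtration and $i$ is the **total** degree.

### 2.1 Vassiliev's sequence

An *edge* is a pair $e=(t,t')$ of real numbers with $t\le t'$. It is a *loop* if $t=t'$. For a smooth map $f$ on $\mathbb R$, put
$$f[e]=f[t,t']=\frac{f(t')-f(t)}{t'-t},\qquad f[t,t]=f'(t).$$
A *graph* $G$ is a finite, possibly empty, set of edges. Let $V(G)$ be its set of endpoints. Its *complexity* is
$$c(G)=\#\text{vertices}-\#\text{components}+\#\text{loops}.$$
This is the rank of the linear forms $g\mapsto g[e]$, $e\in G$, on real polynomials. We have $|V(G)|\le 2c(G)$ and $c(G)\le2|V(G)|$.

Let $v=(1,0,\dots,0)$. Let $\mathcal A$ be the affine space of smooth semialgebraic maps $f:\mathbb R\to\mathbb R^d$ with $f'(t)\to v$ as $t\to\pm\infty$. The letter $\Gamma$ denotes an oriented affine subspace of $\mathcal A$ of finite dimension $D$. We take $D$ even to avoid signs. For spaces $Z$ over $\Gamma$ we always use the shifted grading
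$$h_i(Z)=\bar H_{D+i}(Z).$$

Since $f[t,t']$ is the mean of $f'$ over $[t,t']$, we have:

$(*)$ *$f[t,t']$ extends continuously to $f\in\Gamma$, $-\infty\le t\le t'\le\infty$, with value $v$ when $t$ or $t'$ is infinite.*

Call $\Gamma$ *$K$-regular* if
$$\Gamma_G=\{f\in\Gamma: f[e]=0\text{ for all }e\in G\}$$
is nonempty of codimension $d\,c(G)$ whenever $c(G)\le K$. By Hermite interpolation, this holds if $\Gamma$ contains all the curves $tv+g(t)/(1+t^2)^{2K}$ with $g$ an $\mathbb R^d$-valued polynomial of degree $<4K$.

For $K$-regular $\Gamma$, let $\sigma_K$ be the set of pairs $(f,\mu)$, where $\mu$ is a graph $G$ with weights $\mu_e>0$, $c(G)\le K$, and $f\in\Gamma_G$. Absent edges have weight $0$. We topologize $\sigma_K$ by the injection
$$(f,\mu)\mapsto\Big(f,\sum_e\mu_e\Psi(e)\Big),$$
where $\Psi$ lists all monomials in $t,t'$ up to a sufficiently high degree.

If the images of a sequence converge, then its weights are bounded, and so are its edges by $(*)$. Along a subsequence they converge, although edges may merge or lose their weight. Thus $\sigma_K$ is a closed semialgebraic set, and its topology does not depend on $\Psi$. Moreover, the number of vertices, the number of edges and the complexity (a rank) cannot increase in a limit. So $\sigma_0\subset\dots\subset\sigma_K$ is a filtration by closed sets.

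Fixing the combinatorial type of $G$, on $m$ ordered vertices, gives a stratum $B$ of $\sigma_K$. It is an affine bundle over $\{t_1<\dots<t_m\}\times(0,\infty)^{|G|}$, hence an open cell, and
$$\dim B=D+m+|G|-d\,c(G).\tag{1}$$
If the cells are listed by increasing $m+|G|$, all initial unions are closed. We may therefore argue cell by cell, using the five lemma.

Suppose that $\Gamma\subset\Gamma'$, that $Z'$ is a space over $\Gamma'$, and that $Z$ is its part over $\Gamma$. Cap product with the Thom class of $\Gamma$ in $\Gamma'$ gives the *Gysin map* $h_i(Z')\to h_i(Z)$; see [Fu, §19.1] and [I, Ch. IX]. Gysin maps are transitive. They commute with proper pushforward, open restriction and connecting maps. If $Z'$ is an oriented manifold transverse to $\Gamma$, the Gysin map is Poincaré dual to restriction in cohomology.

If $\Gamma$ and $\Gamma'$ are $K$-regular, the Gysin map is thus an isomorphism on each cell of $\sigma_K$. So the spectral sequence of $\sigma_K$ is independent of $\Gamma$. The stable Vassiliev spectral sequence is
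$${}^VE_r^{-k,q}=\operatorname*{colim}_K E^r_{k,\,k-q}(\sigma_K).$$
The colimit is attained once $K\ge k+r-1$.

This is the usual definition. The part of $\sigma_K$ of total weight $1$ is the $K$-th stage of Vassiliev's simplicial resolution. The space $\sigma_K$ is the open mapping cone of its projection to $\Gamma$, which gives the unreduced sequence used in [M, §2.3]. Vassiliev and Moriya use spaces of polynomial curves with a fixed leading term $t^Nw$, $N$ odd, in the "stable range" where these spaces are $K$-regular. To place such a space in $\mathcal A$, move $w$ to $v$ linearly and reparametrize by the inverse of a monic polynomial diffeomorphism of degree $N$. This does not change the filtered space $\sigma_K$.

### 2.2 Sinha's sequence

Take distinct points $x_1,\dots,x_l\in(-1,1)^d$ and unit vectors $u_{11},\dots,u_{ll}$. Put $x_0=-v$, $x_{l+1}=v$ and $u_{00}=u_{l+1,l+1}=v$. For $\alpha<\beta$, let $u_{\alpha\beta}$ be the direction of $x_\beta-x_\alpha$. Sinha's space $\mathcal S^l$ is the closure of the set of all resulting tuples
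$$\big((x_\alpha),(u_{\alpha\beta})\big),\qquad 0\le\alpha\le\beta\le l+1.$$

We use two basic facts from [S, §4]:

* The $\mathcal S^l$ form a cosimplicial space, whose coface $\varepsilon_\alpha:\mathcal S^{l-1}\to\mathcal S^l$ repeats the index $\alpha$, for $0\le\alpha\le l$.
* The inclusion $\operatorname{Conf}_l((-1,1)^d)\times(S^{d-1})^l\subset\mathcal S^l$ is a homotopy equivalence.

Let $\mathrm{Tot}_n=\bigoplus_{l\le n}C^*(\mathcal S^l)$, filtered by $l$. A singular cochain $\omega\in C^j(\mathcal S^l)$ has total degree $l-j$ and differential
$$(-1)^j\Big(\sum_\alpha(-1)^\alpha\varepsilon_\alpha^*\omega-\delta\omega\Big).\tag{2}$$
Sinha's spectral sequence is
$${}^SE_s^{-l,j}=\operatorname*{colim}_nE^s_{l,\,l-j}(\mathrm{Tot}_n).$$
Normalizing in the cosimplicial direction does not change the pages $s\ge2$.

In both sequences the differentials leaving a given bidegree are eventually zero, and $E_\infty$ is the colimit of the later pages.

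## 3. The space $Y$ and the complexity filtration

Let $\Delta^l=\{-\infty\le t_1\le\dots\le t_l\le\infty\}$, with $t_0=-\infty$ and $t_{l+1}=\infty$. We identify it with a linear simplex using $t\mapsto t/(1+|t|)$. The coface $\varepsilon_\alpha:\Delta^{l-1}\to\Delta^l$ repeats $t_\alpha$.

Let $R_n$ be the set of subsets $T\subset\mathbb R$ with $|T|\le n$. The maps
$$\pi:\Delta^l\to R_n,\qquad t\mapsto\{t_1,\dots,t_l\}\cap\mathbb R\qquad(l\le n)$$
satisfy $\pi\varepsilon_\alpha=\pi$. They make $R_n$ a $\Delta$-complex with one simplex in each dimension $l\le n$, hence a finite polyhedron. Thus points of $T$ may merge, or disappear at $\pm\infty$.

The cellular differential in degree $l\ge1$ is $\sum_{\alpha=0}^l(-1)^\alpha$. This is $0$ for odd $l$ and $1$ for even $l$. Hence **$R_\infty=\bigcup_nR_n$ has the homology of a point.**

Fix $n$ and a $2n$-regular $\Gamma$. Define the closed semialgebraic subset
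$$Y=Y_n=\{(T,f,\mu)\in R_n\times\sigma_{2n}:\ V(\mu)\subset T\}.$$
It has two filtrations by closed sets,
$$F_l=\{|T|\le l\},\qquad W_k=\{c(\mu)\le k\}.$$

**Proposition 1.** *The proper projection $p:Y\to\sigma_{2n}$ induces an isomorphism $E^1_{k,i}(Y,W)\to E^1_{k,i}(\sigma_{2n})$ whenever $n\ge2k$ and $i<n-dk$.*

*Proof.* Let $B$ be a cell of complexity $k$, with $m\le2k\le n$ vertices. The vertices cut $[-\infty,\infty]$ into $m+1$ intervals. To choose $T$ is to choose a finite subset of the interior of each interval, with at most $n-m$ points in all. A point disappears when it reaches an end of its interval. Rescaling the intervals gives
$$p^{-1}(B)\cong B\times Q,$$
where $Q$ is the $(n-m)$-skeleton of $(R_\infty)^{m+1}$.

The reduced homology of $Q$ vanishes below degree $n-m$. So $h_i(p^{-1}B)\to h_i(B)$ is always onto, and it is bijective if $D+i-\dim B<n-m$. By (1), this inequality holds when $i<n-dk$.

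By the five lemma, the property "bijective for $i<n-dk$ and onto for $i=n-dk$" passes from the cells to their union $\sigma_k\setminus\sigma_{k-1}$. ∎

## 4. The cardinality filtration

**Proposition 2.** *The spectral sequences of $\mathrm{Tot}_n$ and $(Y,F)$ are isomorphic from the first page on.*

*Proof.* Put
$$X=\{(T,f)\in R_n\times\Gamma:\ f[e]\ne0\text{ for every edge }e\text{ with endpoints in }T\}.$$
For $l\le n$, let $X^l\subset\Delta^l\times\Gamma$ be the preimage of $X$. By $(*)$ each $X^l$ is open, so $X$ is open in $R_n\times\Gamma$.

Thus $X^l$ is an oriented manifold of dimension $D+l$, with boundary $\bigcup_\alpha\varepsilon_\alpha(X^{l-1})$. The map $\pi:X^l\to X$ is proper. It identifies the interior of $X^l$ with the part of $X$ where $|T|=l$.

**Step 1: from $Y$ to $X$.** Over a point of $X$, the only possible $\mu$ is the empty graph. So $X$ is also an open subset of $Y$.

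Consider the part of $Y\setminus X$ where $T=\{t_1<\dots<t_l\}$ has exactly $l$ points. Stratify it by the nonempty set $P$ of pairs $\alpha\le\beta$ with $f[t_\alpha,t_\beta]=0$. If the strata are listed by decreasing $|P|$, the initial unions are closed.

On each stratum the weights range freely over $[0,\infty)^P$. So the stratum has $[0,\infty)$ as a factor, and its Borel–Moore homology is zero. Hence restriction from $Y$ to $X$ is an isomorphism on the first page of the $F$-spectral sequences.

**Step 2: evaluation.** Let $\lambda=\frac2\pi\arctan$. Define a diffeomorphism $\varphi:\mathbb R^d\to(-1,1)^d$ by
$$\varphi(y)=\big(\lambda(y_1),\ \lambda(y_2\exp(-y_1^2)),\ \dots,\ \lambda(y_d\exp(-y_1^2))\big),$$
and put $\gamma_f=\varphi\circ f$.

As $t\to\pm\infty$, both $f'(t)$ and $f(t)/t$ tend to $v$. So the first coordinate of $\gamma_f'(t)$ is asymptotic to a positive multiple of $t^{-2}$, and the others are $O(\exp(-t^2/2))$. Therefore $\gamma_f(t)\to\pm v$, and the unit tangent of $\gamma_f$ tends to $v$. These limits are locally uniform in $f\in\Gamma$. We use them as the values at $t=\pm\infty$.

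For $(t,f)\in X^l$, put $x_\alpha=\gamma_f(t_\alpha)$. Let $u_{\alpha\beta}$ be the direction of $x_\beta-x_\alpha$ if $t_\alpha<t_\beta$, and the unit tangent of $\gamma_f$ at $t_\alpha$ if $t_\alpha=t_\beta$. These vectors exist by the definition of $X^l$. They are continuous where parameters collide, because a chord is the integral of the tangent vectors along its arc.

The interior of $X^l$ is dense and is sent to configurations of distinct points. So we obtain maps
$$\mathrm{ev}:X^l\to\mathcal S^l,\qquad \mathrm{ev}\circ\varepsilon_\alpha=\varepsilon_\alpha\circ\mathrm{ev}.$$

On the interior of $X^l$, the map $\mathrm{ev}$ is a homotopy equivalence. This is clear for $l=0$. For $l\ge1$, apply regularity to the graph with edges $(t_\alpha,t_{\alpha+1})$, $1\le\alpha<l$, and a loop at each of $t_1,\dots,t_l$. It has $2l-1$ edges and complexity $2l-1$. So the differences $f(t_{\alpha+1})-f(t_\alpha)$ and the derivatives $f'(t_\alpha)$ can be prescribed arbitrarily. Hence
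$$\operatorname{int}X^l\longrightarrow\operatorname{int}\Delta^l\times\big(\operatorname{Conf}_l(\mathbb R^d)/\text{translations}\big)\times(\mathbb R^d\setminus0)^l$$
is an affine bundle. It follows that $(t,f)\mapsto(f(t_\alpha),f'(t_\alpha))_\alpha$ is a homotopy equivalence to $\operatorname{Conf}_l(\mathbb R^d)\times(\mathbb R^d\setminus0)^l$. To get $\mathrm{ev}$ we apply $\varphi$, normalize the vectors, and include into $\mathcal S^l$. Each of these maps is a homotopy equivalence.

**Step 3: Poincaré duality.** Choose locally finite fundamental chains $z_l$ of the manifolds $X^l$ such that
$$\partial z_l=\sum_\alpha(-1)^\alpha\varepsilon_{\alpha*}z_{l-1}.\tag{3}$$
This is possible by induction on $l$. The right side of (3) is a cycle by the cosimplicial identities. It gives the boundary orientation on each open facet, so it represents $[\partial X^l]$. Any fundamental chain of $X^l$ can therefore be corrected by a chain in $\partial X^l$ to satisfy (3).

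For $\omega\in C^j(\mathcal S^l)$, define a locally finite $(D+l-j)$-chain on $X$ by
$$\Phi(\omega)=\pi_*(z_l\frown\mathrm{ev}^*\omega).$$
The boundary formula for cap products reads
$$\partial(z_l\frown\mathrm{ev}^*\omega)=(-1)^j\big(\partial z_l\frown\mathrm{ev}^*\omega-z_l\frown\mathrm{ev}^*\delta\omega\big).$$
Since $\pi\varepsilon_\alpha=\pi$ and $\mathrm{ev}$ commutes with cofaces,
$$\pi_*(\varepsilon_{\alpha*}z_{l-1}\frown\mathrm{ev}^*\omega)=\Phi(\varepsilon_\alpha^*\omega).$$
By (2) and (3), $\Phi$ is a filtered chain map from $\mathrm{Tot}_n$ to the locally finite chains of $X$. On the first page it is the composite
$$H^j(\mathcal S^l)\xrightarrow{\ \mathrm{ev}^*\ }H^j(\operatorname{int}X^l)\xrightarrow{\ \text{Poincaré duality}\ }h_{l-j}(\operatorname{int}X^l).\tag{4}$$
This is an isomorphism by Step 2. Together with Step 1, this proves the proposition. ∎

## 5. Comparing the two filtrations

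Let $Y_{l,k}\subset Y$ be the set where $|T|=l$ and $c(\mu)=k$.

**Lemma 3.** *The group $h_i(Y_{l,k};\mathbb Z)$ is free, and it is zero unless $i=l-ak$.*

*Proof.* Index the edges on $T$ by pairs $1\le\alpha\le\beta\le l$. Take a real vector space with basis $\xi_1,\dots,\xi_l,\eta_1,\dots,\eta_l$. To a pair assign the vector $\xi_\beta-\xi_\alpha$ if $\alpha<\beta$, and $\eta_\alpha$ if $\alpha=\beta$.

The edges of $\mu$ span a subspace $L$ of dimension $k$. This subspace is locally constant on $Y_{l,k}$, because positive weights stay positive nearby. The conditions on $f$ depend only on $T$ and $L$.

So the part of $Y_{l,k}$ with a given $L$ is a product of two factors. The first is the space of pairs $(T,f)$, an open cell of dimension $D+l-dk$. The second is the space of weights whose support spans $L$. Let $P$ be the family of edge vectors lying in $L$. The second factor has one cell $(0,\infty)^G$ for each subfamily $G\subset P$ that spans $L$. In its Borel–Moore cellular complex $\Lambda(P,L)$, the differential is the signed sum of the deletions of one vector, with non-spanning terms omitted.

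We claim that, for any finite family $P$ in any finite-dimensional vector space $L$, the homology of $\Lambda(P,L)$ is free and concentrated in degree $\dim L$.

Suppose first that $P$ has no nonzero vector. If $L\ne0$, the complex is zero. If $L=0$, it is $\mathbb Z$ in degree $0$ when $P$ is empty, and otherwise it is the acyclic augmented complex of a simplex.

Now suppose $e\in P$ is nonzero. Separating the subfamilies according to whether they contain $e$ gives an exact sequence
$$0\to\Lambda(P\setminus e,\,L)\to\Lambda(P,L)\to\Lambda(P\setminus e,\,L/\mathbb Re)[1]\to0,$$
where $[1]$ raises degrees by one. The claim follows by induction on $|P|$.

The Borel–Moore homology of the product is therefore free and lies in degree $(D+l-dk)+k=D+l-ak$. ∎

**Proposition 4.** *Let $l=i+ak$, $r\ge1$ and $a(r-1)+2\le s\le ar+1$. The natural maps*
$$E^s_{l,i}(Y,F)\longleftarrow h_i\big(F_l\cap W_k,\ F_{l-s}\cap W_{k-r}\big)\longrightarrow E^r_{k,i}(Y,W),$$
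*which send a relative cycle to its class, are onto and have the same kernel. The resulting isomorphisms are compatible with passage to later pages and identify $d^{ar+1}$ with $d^r$. All other terms and differentials of $E^s(Y,F)$, $s\ge2$, vanish.*

*Proof.* Triangulate the one-point compactification of $Y$ compatibly with all the $Y_{l,k}$. Let $C$ be its integral simplicial chain complex relative to the point at infinity, with degrees lowered by $D$. Then $C=\bigoplus C_{l,k}$, where $C_{l,k}$ is spanned by the open simplices in $Y_{l,k}$. The differential $\partial$ raises neither index. Let $\partial_0$ be the part that preserves both.

The homology of $(C_{l,k},\partial_0)$ is $h_*(Y_{l,k};\mathbb Z)$. By Lemma 3 there is a splitting
$$C_{l,k}=H_{l,k}\oplus N_{l,k}\oplus\partial_0N_{l,k},$$
where $H_{l,k}$ lies in degree $l-ak$ and $\partial_0$ is injective on $N_{l,k}$.

Replace each summand $\partial_0N_{l,k}$ by $\partial N_{l,k}$. This change of basis is unitriangular for the product order on the pairs $(l,k)$. So the new bigrading defines the same two filtrations. Now each $N_{l,k}\oplus\partial N_{l,k}$ is a contractible subcomplex lying in a single bidegree.

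Let $M$ be the quotient of $C$ by all these subcomplexes, tensored with $\Bbbk$. The map $C\otimes\Bbbk\to M$ is a quasi-isomorphism on every $F_l\cap W_k$, so we may compute with $M$.

We have $M_i=\bigoplus_kH_{i+ak,k}\otimes\Bbbk$. Hence on $M$ the two filtrations coincide up to indexing:
$$F_mM_j=W_{\lfloor(m-j)/a\rfloor}M_j\qquad\text{for all }m,j.$$
For $l,r,s$ as in the statement, this gives
$$\begin{aligned}
F_lM_i&=W_kM_i, & F_{l-s}M_{i-1}&=W_{k-r}M_{i-1},\\
F_{l-1}M_i&=W_{k-1}M_i,\qquad & F_{l+s-1}M_{i+1}&=W_{k+r-1}M_{i+1}.
\end{aligned}$$

By definition, $E^s_{l,i}(M,F)$ is the quotient of
$$\{x\in F_lM_i:\ \partial x\in F_{l-s}M_{i-1}\}$$
by its intersection with $F_{l-1}M_i+\partial F_{l+s-1}M_{i+1}$. The four equalities show that $E^r_{k,i}(M,W)$ is the same quotient of the same group. This group consists exactly of the relative $i$-cycles of the pair in the statement. On both sides the differentials are induced by $\partial$, and passage to later pages is induced by the identity on representatives.

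Finally, $F_mM_j=F_{m-1}M_j$ unless $a$ divides $m-j$. So all other terms vanish, and $d^s=0$ unless $a$ divides $s-1$. ∎

## 6. Proof of the Theorem

Propositions 2 and 4, followed by the projection $p$, give a morphism of reindexed spectral sequences
$$\theta_n:\ E(\mathrm{Tot}_n)\cong E(Y_n,F)\cong E(Y_n,W)\longrightarrow E(\sigma_{2n}).$$

These morphisms are compatible with enlarging $\Gamma$ and $n$. Indeed, $p_*$, the restriction to $X$, and the maps of Proposition 4 all come from proper maps and open inclusions over $\Gamma$. So they commute with Gysin maps and with the inclusions $Y_n\subset Y_{n+1}$. For $\Phi$, it suffices to check compatibility on the first page, where $\Phi$ is given by (4). That formula does not involve $n$. It commutes with Gysin maps because they are Poincaré dual to restriction.

Passing to the colimit gives a morphism $\theta:{}^SE\to{}^VE$ of reindexed spectral sequences. The Vassiliev bidegree $(-k,q)$ has $i=k-q$. It therefore corresponds to $l=i+ak=dk-q$ and $j=l-i=ak$, that is, to the Sinha bidegree $(q-dk,ak)$.

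By Proposition 1, in each fixed bidegree the map $\theta_n:E^2(\mathrm{Tot}_n)\to E^1(\sigma_{2n})$ is an isomorphism for all large $n$. So $\theta:{}^SE_2\to{}^VE_1$ is an isomorphism. Hence $\theta$ is an isomorphism on all later pages, and on $E_\infty$.

The correspondence of differentials and the vanishing statements come from Proposition 4. In particular, all Vassiliev differentials $d_r$ with $r\ge1$ vanish if and only if all Sinha differentials $d_s$ with $s\ge2$ vanish. ∎

**Example.** For $d=3$ the Theorem gives ${}^VE_r\cong{}^SE_{2r}={}^SE_{2r+1}$. Marino and Salvatore [MS] report a computer calculation of a nonzero differential $d^3:E^3_{6,8}\to E^3_{9,10}$ in the homological Sinha sequence over $\mathbb F_2$. By the Theorem, its dual is Vassiliev's differential $d_1:{}^VE_1^{-5,6}\to{}^VE_1^{-4,6}$.
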